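\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\dbar}{\bar\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ok}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\PM}{\mathcal{PM}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\begin{document}

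\title[Residue currents on complex spaces]{Residue currents with prescribed annihilator ideals from free resolutions on complex spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{32A27, 32C30, 13D02}
\keywords{residue currents, local duality, non-reduced complex spaces, projective dimension}

\begin{abstract}
Given a coherent ideal $\J$ on a complex space $Z$, we construct locally a current with annihilator $\J$ from any free resolution of $\Ok_Z/\J$ over $\Ok_Z$, finite or not. This improves a construction of L\"ark\"ang, which requires $Z$ to be reduced and uses a resolution in an ambient manifold. We also prove that the direct analogue of the Andersson-Wulcan current has annihilator $\J$ if and only if $\Ok_Z/\J$ has finite projective dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $f \neq 0$ be a germ of a holomorphic function in $\C^n$. A germ $g$ is divisible by $f$ exactly when the principal value current $g/f$ is $\dbar$-closed. In other words, the ideal generated by $f$ is the \emph{annihilator} of the residue current $\dbar(1/f)$. Dickenstein and Sessa, \cite{DS}, and Passare, \cite{P}, proved the corresponding statement for a complete intersection ideal and its Coleff-Herrera product. Andersson and Wulcan, \cite{AW1}, treated an arbitrary ideal $\J$ on a manifold. From a free resolution $(E,\varphi)$ of $\Ok/\J$ with Hermitian metrics they obtained explicit $E$-valued currents $U^E$ and
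\begin{equation*}
R^E = 1 - \nabla U^E, \qquad \nabla = \varphi - \dbar,
\end{equation*}
such that $\ann R^E = \J$. Versions on manifolds which need no global resolution were later given by Johansson, \cite{J}, and Wei, \cite{W}.

On a singular variety, already $\dbar(1/f)$ may have the wrong annihilator, see \cite{L1}. For an ideal $\J$ on a reduced subvariety $Z$ of a domain $\Omega \subseteq \C^n$, L\"ark\"ang, \cite[Theorems~3.2 and~5.3]{L2}, found a current on $Z$ of the form
\begin{equation} \label{eqlarkang}
a\omega_Z - \nabla(V \wedge a\omega_Z)
\end{equation}
with annihilator $\J$. Here $\omega_Z$ is the structure form, introduced in the case of pure dimension by Andersson and Samuelsson, \cite{AS}. The holomorphic matrix $a$ and the form $V$ come from a resolution \emph{over $\Ok_\Omega$} of the maximal lifting of $\J$. Section~6 of \cite{L2} discusses the problem of using instead a resolution over $\Ok_Z$, and points out two difficulties. For finite resolutions, a correct formula is given there only under Cohen-Macaulay assumptions on $Z$ and on a lifting of $\J$. For infinite resolutions, the Buchsbaum-Eisenbud criterion, on which the theory rests, is not available. The closest other result is Andersson's theorem on products of residue currents, \cite[Theorem~4.2]{A1}, which applies when the resolution on $Z$ is the restriction of a resolution in $\Omega$.

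The purpose of this article is to solve this problem, on complex spaces which may have nilpotents, embedded components and components of different dimensions. We attach to $Z$ an intrinsic structure form $\omega$, which for a hypersurface is the Poincar\'e residue. If $E$ is any Hermitian resolution of $\Ok_Z/\J$ over $\Ok_Z$, our results are the following.

\begin{itemize}
\item The current $R^E \wedge \omega = \omega - \nabla(U^E \wedge \omega)$ has annihilator $\J$ \emph{if and only if} $\Ok_Z/\J$ has finite projective dimension. When the projective dimension is infinite, no other current in place of $U^E \wedge \omega$ works either. This is Theorem~\ref{thmdirect}.

\item For \emph{every} $\J$, a current of the form $a\omega - \nabla(Va\omega)$ has annihilator $\J$. Here $a$ and $V$ are obtained from the first $\dim Z + 1$ maps of $E$ by dualizing and computing syzygies over $\Ok_Z$, and the ideal is never lifted. This is Theorem~\ref{thmmain}.
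\end{itemize}

The constructions can always be made locally, and they can be made globally on projective spaces and on relatively compact open subsets of Stein spaces. Since the precise statements require some preparation, we first show in a simple case what goes wrong and how it is repaired.

\subsection{A principal ideal on a pair of lines} \label{ssectlines}

Let $Z = \{xy = 0\} \subseteq \C^2$ and $\J = (x)$, which is the example of an infinite resolution considered in \cite{L2}. The maps in the resolution are $x,y,x,y,\dots$. The Poincar\'e residue is
\begin{equation*}
\omega = \Big(\frac{1}{y}\dbar\frac{1}{x} + \frac{1}{x}\dbar\frac{1}{y}\Big) \wedge dx \wedge dy,
\end{equation*}
and $U^E \wedge \omega = (1/x^2)\dbar(1/y) \wedge dx \wedge dy$. Thus
\begin{equation*}
R^E \wedge \omega = \Big(\frac{1}{y}\dbar\frac{1}{x} + \dbar\frac{1}{x^2} \wedge \dbar\frac{1}{y}\Big) \wedge dx \wedge dy.
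\end{equation*}
Its annihilator in $\Ok_Z$ is $(x^2)$, which is too small. However, the kernel of the transpose of $\varphi_1 = x$ is generated by $y$, and
\begin{equation*}
y\, R^E \wedge \omega = \dbar\frac{1}{x} \wedge dx \wedge dy
\end{equation*}
has annihilator $\J$. The idea of pairing a residue current with cycles of the dual complex is used on manifolds in \cite{A2} and \cite{L3}. To handle all ideals, we resolve the dual complex as a whole, and then add a $\nabla$-exact correction.

Section~\ref{sectprel} contains the necessary background. In Section~\ref{secthodge} we prove our main analytic tool: for suitable complexes, each class modulo $\nabla$-exact currents has a unique representative annihilated by the adjoint of the differential. The two main theorems are proved in Sections~\ref{sectdirect} and~\ref{sectgeneral}. In Section~\ref{sectcompare} we compare our currents with those in \cite{L2}.

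\section{Preliminaries} \label{sectprel}

Throughout, $Z$ is a complex space of finite dimension, and $\J \subseteq \Ok_Z$ is a coherent ideal. In local arguments, $Z$ is defined by an ideal $\I$ in a domain $\Omega \subseteq \C^n$.

\subsection{Pseudomeromorphic currents on complex spaces}

We let $\PM_\Omega$ be the sheaf of pseudomeromorphic currents, introduced in \cite{AW2}, with the definition used in \cite{AS,AW3}. It is closed under $\dbar$, multiplication by smooth forms, and direct images under holomorphic maps of manifolds which are proper on the support. A current is \emph{almost semi-meromorphic} if it is the direct image under a modification of a smooth form divided by a holomorphic section of a line bundle. Such currents form an algebra, which is preserved by taking $\dbar$ outside the singularities.

If $Y = \{h = 0\}$ is an analytic set, we put $\chi_\epsilon^Y = \chi(|h|^2/\epsilon)$, where $\chi$ is smooth, $0$ near $0$ and $1$ near $\infty$. We use the following properties of $\mu \in \PM_\Omega$.

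\begin{itemize}
\item[(P1)] If a holomorphic function $h$ vanishes on $\supp \mu$, then $\bar h \mu = 0$ and $d\bar h \wedge \mu = 0$.
\item[(P2)] (The dimension principle.) If $\mu$ has bidimension $(0,q)$ and support on an analytic set of dimension $<q$, then $\mu = 0$.
\item[(P3)] The current $\one_Y \mu := \mu - \lim \chi^Y_\epsilon \mu$ is pseudomeromorphic and has support on $Y$. The operators $\one_Y$ commute with smooth forms, and $\one_Y \one_{Y'} = \one_{Y \cap Y'}$.
\item[(P4)] If $\alpha$ is almost semi-meromorphic and smooth outside an analytic set $Y'$ with $Y' \cap \supp \mu \subseteq Y$, then $\lim \chi^Y_\epsilon \alpha \wedge \mu$ exists, is pseudomeromorphic, and is annihilated by $\one_Y$.
\item[(P5)] The complex $(\PM_\Omega^{n,\bullet},\dbar)$ is a resolution of the sheaf of holomorphic $n$-forms, and its stalks are injective $\Ok_{\Omega,x}$-modules.
\end{itemize}
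For (P1)--(P4), see \cite[Section~2 and Theorem~4.8]{AW3}. The exactness in (P5) is from \cite{AS}, and the injectivity is \cite[Theorem~5.1]{AW4}.

We let $\Pc_q$ be the sheaf of pseudomeromorphic currents in $\Omega$ of bidimension $(0,q)$ which are annihilated by $\I$; cf.\ \cite{AL} for spaces of pure dimension. By (P2), $\Pc_q = 0$ unless $0 \leq q \leq \dim Z$. By a smooth $(0,*)$-form on $Z$ we mean such a form in $\Omega$, modulo the ideal generated by $\I$, $\bar\I$ and $d\bar\I$, and Hermitian metrics on $Z$ are understood in the same way. These forms act on $\Pc$ by (P1).

The sheaves $\Pc_q$ do not depend on the embedding. Indeed, up to biholomorphism, any local embedding is a minimal one followed by an inclusion $\iota : \Omega \to \Omega \times \C^m_w$. If a pseudomeromorphic current $\mu$ of bidimension $(0,q)$ on the product is annihilated by $w_1,\dots,w_m$, then $\mu = \iota_* p_* \mu$ by (P1), where $p$ is the projection to $\Omega$. Thus $\Pc$ is a complex of fine sheaves on any complex space.

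\subsection{Complexes and duality} \label{ssectduality}

A \emph{Hermitian complex} $(G,\eta)$ is a complex of Hermitian holomorphic vector bundles on $Z$, with $\eta : G^j \to G^{j+1}$. We write $\eta^*$ for the adjoint of $\eta$, and $G^\vee$ for the dual complex, with $(G^j)^\vee$ in homological degree $j$. Lower indices are homological, so that $E_k = E^{-k}$. Tensor products of complexes are formed with direct sums, and carry the product metrics.

We give $G^j \otimes \Pc_q$ the degree $j-q$. As in \cite{AW1}, odd endomorphisms of $G$ act on $G \otimes \Pc_q$ with the sign $(-1)^q$, so that $G \otimes \Pc$ is a complex with differential $\nabla = \eta - \dbar$. It can be identified with $\mathcal{H}om(G^\vee,\Pc)$. Thus a $\nabla$-closed current of degree $0$ is the same as a morphism of complexes $G^\vee \to \Pc$, and it is $\nabla$-exact when this morphism is homotopic to zero.

Let $A = \Ok_{Z,x}$, and put $DM = \Hom_A(M,\Pc_x)$ if $M$ is an $A$-module or a complex of $A$-modules. By (P5), $D$ is an exact functor, and for a module $M$,
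\begin{equation} \label{eqext}
H_q(DM) \cong \Ext^{n-q}_{\Ok_{\Omega,x}}(M,\Ok_{\Omega,x});
\end{equation}
cf.\ \cite{JL}. In the same way, the homology sheaves of $\Pc$ are the coherent sheaves $\mathcal{E}xt^{n-q}_{\Ok_\Omega}(\Ok_Z,\Ok_\Omega)$. Moreover, (P5) shows that $\Pc_x$ is a dualizing complex of $A$. For a finitely generated module $M$ we therefore have the following standard facts, see \cite[Chapters~19--20]{Eis} and \cite[Section~V.2]{Ha}.

\begin{itemize}
\item[(D1)] The support of $H_q(DM)$ has dimension $\leq q$, and its components of dimension $q$ correspond to the associated primes of $M$ of dimension $q$. If $M \neq 0$, the least $q$ with $H_q(DM) \neq 0$ is $\depth M$.
\item[(D2)] The natural map $M \to DDM$ is a quasi-isomorphism. Hence, if $G^\vee_x \to DM$ is a quasi-isomorphism, then so is the corresponding map $M \to (G \otimes \Pc)_x$.
\end{itemize}
We also use the usual lifting property of free complexes.
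\begin{itemize}
\item[(D3)] Let $P$ be a complex of free $A$-modules with $P_q = 0$ for $q \ll 0$ and $H_q(P) = 0$ for $q < 0$. If the mapping cone of $C \to C'$ has no homology in degrees $\geq 0$, then each morphism $P \to C'$ factors through $C$ up to homotopy.
\end{itemize}

\subsection{Minimal inverses} \label{ssectsigma}

Let $\eta$ be a holomorphic morphism between two Hermitian bundles on $Z$. Assume that outside an analytic set $Y$ it is given, in suitable local holomorphic frames, by a constant matrix of rank $r$. On $Z \setminus Y$ we define its \emph{minimal inverse} $\sigma$ by requiring that
\begin{equation} \label{eqsigma}
\tr(\sigma\beta) = \frac{1}{|\Lambda^r\eta|^2}\,\frac{d}{dt}\Big|_{t=0} \big\langle \Lambda^r(\eta + t\beta), \Lambda^r\eta \big\rangle
\end{equation}
for all morphisms $\beta$ between the same bundles. For a matrix of rank $r$, the singular value decomposition shows that this is the inverse used in \cite{AW1}: it vanishes on $(\im \eta)^\perp$, and maps $\im\eta$ to $(\ker\eta)^\perp$. The point of \eqref{eqsigma} is that it makes sense also when $Z$ is not reduced.

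\begin{lma} \label{lmasigma}
The limits
\begin{equation*}
\sigma\mu := \lim \chi^Y_\epsilon \sigma\mu \quad\text{and}\quad (\dbar\sigma)\mu := \lim \chi^Y_\epsilon \dbar\sigma \wedge \mu
\end{equation*}
define $\Ok_Z$-linear operators on currents in $\Pc$. The same holds for products of forms of this kind.
\end{lma}

\begin{proof}
Extend $\eta$ holomorphically, and the metrics smoothly, to a small connected $\Omega$. Let $f = (f_\alpha)$ be the tuple of $r \times r$ minors of the extension. Then $\{f = 0\} \cap Z \subseteq Y$, so the limits are zero if $f \equiv 0$. Otherwise, \eqref{eqsigma} extends $\sigma$ to $\{f \neq 0\}$ as $\sum \bar f_\alpha s_\alpha / |f|^2$, where the $s_\alpha$ are smooth and $|f| = |\Lambda^r\eta|$. On a modification where $f = f^0 f'$, with $f^0$ a section of a line bundle and $f'$ non-vanishing, this is a smooth section divided by $f^0$. The extension is thus almost semi-meromorphic, and (P4) applies. The limits are annihilated by $\I$ since $\mu$ is.
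\end{proof}

Suppose that a Hermitian complex is exact at $G^j$, and that the two adjacent maps are constant in suitable local frames. We may extend these maps to $\Omega$ as constant matrices. The identities
\begin{equation} \label{eqidentities}
\eta\sigma + \sigma\eta = 1, \qquad \eta^*\sigma = 0, \qquad \eta^*\eta\sigma = \eta^*, \qquad \sigma = \sigma\sigma^*\eta^*
\end{equation}
for these two maps then hold in $\Omega$ by linear algebra, and hence they hold on $Z$.

\subsection{Andersson-Wulcan currents}

By a \emph{Hermitian resolution} of $\Ok_Z/\J$ we mean a locally free resolution
\begin{equation*}
\cdots \xrightarrow{\varphi_3} E_2 \xrightarrow{\varphi_2} E_1 \xrightarrow{\varphi_1} E_0 = \Ok_Z
\end{equation*}
over $\Ok_Z$, possibly infinite, with Hermitian metrics. It is locally split outside the zero set $Y$ of $\J$. There, as in \cite{AW1}, the $E$-valued form $u = \sum_{m \geq 0} \sigma(\dbar\sigma)^m 1$ satisfies $(\varphi - \dbar)u = 1$.

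Let $(T,\psi)$ be a Hermitian complex, and let $\mu$ be a $\nabla$-closed section of $T \otimes \Pc$. We define the $E \otimes T$-valued currents $U^E \wedge \mu = \lim \chi^Y_\epsilon u \wedge \mu$ and
\begin{equation} \label{eqRE}
R^E \wedge \mu := \mu - \nabla(U^E \wedge \mu) = \one_Y \mu + \lim \dbar\chi^Y_\epsilon \wedge u \wedge \mu.
\end{equation}
For degree reasons, they only involve $\varphi_k$ for $k \leq \dim Z + 1$. If $Z = \Omega$ and $\mu = dz = dz_1 \wedge \dots \wedge dz_n$, then \eqref{eqRE} is the current of \cite{AW1} times $dz$.

We say that a current $\mu$ with values in a Hermitian complex $(G,\eta)$ is \emph{coclosed} if $\eta^*\mu = 0$.

\begin{lma} \label{lmacoclosed}
If $\mu$ is $\nabla$-closed and coclosed, then so is $R^E \wedge \mu$.
\end{lma}

\begin{proof}
The current is $\nabla$-closed by definition. The right-hand side of \eqref{eqRE} is annihilated by $\psi^*$, since $\mu$ is. By \eqref{eqidentities}, $\varphi^* u = 0$. Finally, $\varphi^* \one_Y \mu = 0$ by (P1), since the entries of $\varphi_1^*$ are smooth combinations of conjugates of elements of $\J$.
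\end{proof}

\section{Coclosed representatives of currents} \label{secthodge}

Let $(G,\eta)$ be a Hermitian complex with $G^j = 0$ for $j \ll 0$. We let $Z^j = Z^j(G)$ be the set of points where $G$ fails to be pointwise exact in some degree $\leq j$. Then
\begin{equation} \label{eqZj}
Z^j(G) = \bigcup_{q \leq j} \supp H_q(G^\vee).
\end{equation}
Indeed, $G^\vee_x$ is split exact below its first non-zero homology module, and this module remains non-zero after tensoring with $\C$, by Nakayama's lemma. In particular, outside $Z^j$ the maps up to and including $\eta : G^j \to G^{j+1}$ are constant in suitable frames. Lemma~\ref{lmasigma}, with $Y = Z^j$, thus gives operators $\sigma$ and $\dbar\sigma$ from $G^{j+1} \otimes \Pc$ to $G^j \otimes \Pc$. We put
\begin{equation} \label{eqV}
V = \sum_{m \geq 0} (\dbar\sigma)^m \sigma.
\end{equation}

\begin{df}
The complex $G$ is \emph{admissible} if $Z^j = \emptyset$ for $j < 0$ and $\dim Z^j \leq j$ for $j \geq 0$.
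\end{df}

This is the Buchsbaum-Eisenbud condition, but the complex is allowed to be infinite to the right. If $\mathcal{F}$ is a coherent sheaf and $G_x^\vee$ is quasi-isomorphic to $D\mathcal{F}_x$ for all $x$, then by (D1) and \eqref{eqZj},
\begin{equation} \label{eqdepth}
G \text{ is admissible and } Z^j(G) = \{x \mid \depth \mathcal{F}_x \leq j\}.
\end{equation}

\begin{thm} \label{thmhodge}
Let $G$ be an admissible Hermitian complex on $Z$, and let $\mu$ be a section of $G \otimes \Pc$ of degree $0$. Then
\begin{equation*}
\Pi\mu := \mu - \nabla(V\mu)
\end{equation*}
is the unique coclosed current of the form $\mu - \nabla\nu$, where $\nu$ is a section of $G \otimes \Pc$ of degree $-1$. In particular, the $\Ok_Z$-linear operator $\Pi$ annihilates precisely the $\nabla$-exact currents. Moreover, $G \otimes \Pc$ is exact in negative degrees.
\end{thm}

The proof adapts the inductive use of the dimension principle which goes back to \cite{AW1,AW2}. It is applied in the following form: an identity in $\Pc_q$ which holds outside $Z^{q-1}$ holds everywhere.

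\begin{proof}
Let $\mu^j \in G^j \otimes \Pc_j$ and $\nu^j \in G^{j-1} \otimes \Pc_j$ be the components of $\mu$ and $V\mu$, so that $\nu^j = \sigma\mu^j + (\dbar\sigma)\nu^{j+1}$. We claim that
\begin{equation} \label{eqrecursion}
\nu^j = \sigma(\mu^j + \dbar\nu^{j+1}).
\end{equation}
This is trivial for $j > \dim Z$. Assume that it holds for $j+1$. By \eqref{eqidentities}, $\eta^*\nu^{j+1} = 0$ outside $Z^j$, and hence everywhere. Outside $Z^{j-1}$ we then have $\sigma\nu^{j+1} = 0$, and applying $\dbar$ gives $(\dbar\sigma)\nu^{j+1} = \sigma\dbar\nu^{j+1}$. Thus \eqref{eqrecursion} holds outside $Z^{j-1}$, and hence everywhere.

By \eqref{eqrecursion}, the component of $\Pi\mu$ in $G^j \otimes \Pc_j$ is
\begin{equation*}
\mu^j - \eta\nu^j + \dbar\nu^{j+1} = (1 - \eta\sigma)(\mu^j + \dbar\nu^{j+1}).
\end{equation*}
By \eqref{eqidentities}, it is annihilated by $\eta^*$ outside $Z^{j-1}$, and hence everywhere. So $\Pi\mu$ is coclosed.

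Both the uniqueness and the last statement follow if we prove that a current $\tau$ of negative degree is $\nabla$-exact whenever $\nabla\tau$ is coclosed. Let $\tau_q \in G^i \otimes \Pc_q$ be the non-zero component of $\tau$ with $q$ maximal; here $i < q$. The component of $\nabla\tau$ in $G \otimes \Pc_q$ is $\eta\tau_q$, so $\eta^*\eta\tau_q = 0$. Outside $Z^i$, \eqref{eqidentities} gives $\sigma\eta\tau_q = 0$ and $\tau_q = \eta\sigma\tau_q$. Since $Z^i \subseteq Z^{q-1}$, the last identity holds everywhere. Thus $\tau - \nabla(\sigma\tau_q)$ has the same image under $\nabla$ as $\tau$, and has components only in $G \otimes \Pc_{q'}$ with $q' < q$. After finitely many such steps we reach $0$.
\end{proof}

A first consequence is that the formula \eqref{eqlarkang} holds without the assumption that $Z$ is reduced. Let $Z$ be any closed complex subspace of $\Omega$. Let $F$ and $\tilde E$ be finite Hermitian resolutions over $\Ok_\Omega$ of $\Ok_Z$ and $\Ok_Z/\J$, and let $a : F \to \tilde E$ be a morphism with $a_0 = 1$. We place $F_k$ and $\tilde E_k$ in degree $n-k$. Both complexes are then admissible, by \eqref{eqext}. We put
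\begin{equation} \label{eqomegaZ}
\omega_Z = R^F \wedge dz.
\end{equation}
Since $\ann R^F = \I$, \cite[Theorem~1.1]{AW1}, this is a section of $F \otimes \Pc$.

\begin{cor} \label{corambient}
With $V$ formed from $\tilde E|_Z$, we have
\begin{equation*}
a\omega_Z - \nabla(Va\omega_Z) = R^{\tilde E} \wedge dz,
\end{equation*}
and the annihilator of this current in $\Ok_Z$ is $\J$.
\end{cor}

\begin{proof}
We apply Theorem~\ref{thmhodge} to $\tilde E$ on $\Omega$. Both $a\omega_Z$ and $R^{\tilde E} \wedge dz$ differ from $dz$ by $\nabla$-exact currents, and the latter is coclosed by Lemma~\ref{lmacoclosed}. Hence $R^{\tilde E} \wedge dz = \Pi(a\omega_Z)$. On currents annihilated by $\I$, the operator $V$ depends only on $\tilde E|_Z$. The last statement is \cite[Theorem~1.1]{AW1}.
\end{proof}

\begin{ex}
Let $E$ and $F$ be finite Hermitian resolutions on $\Omega$ such that $E \otimes F$ is also a resolution. By Lemma~\ref{lmacoclosed}, both $R^{E \otimes F} \wedge dz$ and $R^E \wedge (R^F \wedge dz)$ equal $\Pi(dz)$. Hence $R^{E \otimes F} = R^E \wedge R^F$. This is proved in \cite[Theorem~4.2]{A1} for Cohen-Macaulay ideals and resolutions of minimal length.
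\end{ex}

\section{The current associated to a free resolution on a complex space} \label{sectdirect}

The form $\omega_Z$ comes from a resolution in the ambient space. We replace it by the following object.

\begin{df}
An \emph{intrinsic structure form} on $Z$ is a Hermitian complex $(S,\psi)$, with $S^j = 0$ for $j<0$, together with a $\nabla$-closed and coclosed section $\omega$ of $S \otimes \Pc$ of degree $0$, such that $\omega : S^\vee \to \Pc$ is a quasi-isomorphism.
\end{df}

If $Z$ is Cohen-Macaulay of pure dimension $d$, then the only homology of $\Pc$ is the dualizing sheaf, consisting of the $\dbar$-closed currents in $\Pc_d$. Locally, one can then let $\omega$ be a tuple of generators of this sheaf, and $S^\vee$ a free resolution of it. For a hypersurface $\{h = 0\}$, one can take $S = \Ok_Z$, in degree $d$, and $\omega = \dbar(1/h) \wedge dz$. For $Z = \Omega$, one can take $S = \Ok_\Omega$, in degree $n$, and $\omega = dz$.

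\begin{prop} \label{propomega}
An intrinsic structure form exists if $Z$ is projective, or a relatively compact open subset of a Stein space. In particular, one exists near any point of any complex space.
\end{prop}

\begin{proof}
We construct $P = S^\vee$ inductively. Assume that we have a complex of vector bundles $P_{q-1} \to \dots \to P_0$ and a morphism from it to $\Pc$, whose mapping cone $C$ has no homology in degrees $<q$. The complex $C$ is bounded, its terms are sums of coherent and fine sheaves, and its homology is coherent. On a Stein space, descending induction on the degree shows that its sheaves of cycles and boundaries have no higher cohomology. Hence global sections of $H_q(C)$ lift to global cycles. On a relatively compact subset, finitely many of them generate $H_q(C)$. They define a morphism from a trivial bundle $P_q$ to $C_q = P_{q-1} \oplus \Pc_q$, which completes the induction step. We carry out the steps on a decreasing sequence of Stein neighbourhoods of the closure of $Z$. If $Z$ is projective, the same argument works after twisting at each step by a high power of an ample line bundle.

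We obtain a quasi-isomorphism $\mu : S^\vee \to \Pc$. By \eqref{eqdepth}, $S$ is admissible. After choosing metrics, we let $\omega = \Pi\mu$.
\end{proof}

From now on, we fix an intrinsic structure form $(S,\omega)$. By (D2), $\phi \mapsto \phi\omega$ is a quasi-isomorphism $\Ok_Z \to S \otimes \Pc$. Consequently,
\begin{equation} \label{eqquasi}
E \to E \otimes S \otimes \Pc, \qquad e \mapsto e \otimes \omega,
\end{equation}
is a quasi-isomorphism for any bounded complex $E$ of vector bundles. The same holds for an infinite resolution $E$, which is the union of its subcomplexes $E_{\leq N} = \bigoplus_{k \leq N} E_k$.

\begin{thm} \label{thmdirect}
Let $(E,\varphi)$ be a Hermitian resolution of $\Ok_Z/\J$ over $\Ok_Z$. Then
\begin{equation} \label{eqinclusion}
\ann_{\Ok_Z}(R^E \wedge \omega) \subseteq \J,
\end{equation}
and for $x \in Z$ the following are equivalent.
\begin{itemize}
\item[(a)] $\Ok_{Z,x}/\J_x$ has finite projective dimension over $\Ok_{Z,x}$.
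\item[(b)] Equality holds in \eqref{eqinclusion} at $x$.
\item[(c)] There is a germ at $x$ of an $E \otimes S$-valued current $U$ of degree $-1$ such that $\J_x(\omega - \nabla U) = 0$.
\end{itemize}
\end{thm}

In (c), the components of $U$ may be any currents of bidimension $(0,*)$ in $\Omega$ which are annihilated by $\I$; they need not be pseudomeromorphic. Since $E \otimes S$ is a direct sum, only finitely many of them are non-zero. When $S$ is bounded, as for a hypersurface, this is automatic for degree reasons.

\begin{proof}
By \eqref{eqquasi}, $\phi\omega$ is locally $\nabla$-exact in $E \otimes S \otimes \Pc$ if and only if $\phi \in \J$. Together with \eqref{eqRE}, this gives \eqref{eqinclusion}.

Assume (a), and take $N > \dim Z$. Then $\ker\varphi_N$ is locally free near $x$. We may therefore replace $E$ by the finite resolution $0 \to \ker\varphi_N \to E_N \to \dots \to E_0$, which does not change $R^E \wedge \omega$. The stalks of $(E \otimes S)^\vee$ are now quasi-isomorphic to those of $E^\vee \otimes \Pc$, and hence to $D(\Ok_{Z,y}/\J_y)$. So $E \otimes S$ is admissible by \eqref{eqdepth}. Lemma~\ref{lmacoclosed} and Theorem~\ref{thmhodge} show that $R^E \wedge \omega = \Pi\omega$, where $\Pi$ is formed from $E \otimes S$. If $\phi \in \J_x$, then $\phi\omega$ is $\nabla$-exact, so $\phi R^E \wedge \omega = \Pi(\phi\omega) = 0$. This proves (b). Clearly (b) implies (c).

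Assume (c). By (P5), the inclusion of $\PM^{n,\bullet}_{\Omega,x}$ in the complex of all germs of $(n,*)$-currents is a quasi-isomorphism whose source is a bounded complex of injective modules. It therefore has a left inverse which is $\Ok_{\Omega,x}$-linear and commutes with $\dbar$. Applying this to $U$, we may assume that $U$ is pseudomeromorphic.

Let $A = \Ok_{Z,x}$ and $M = A/\J_x$. Choose $N$ such that $R = \omega - \nabla U$ takes values in $E_{\leq N} \otimes S$. Since $\nabla R = 0$ and $\J_x R = 0$, the map $\phi \mapsto \phi R$ defines morphisms of complexes
\begin{equation*}
M \to (E_{\leq N} \otimes S \otimes \Pc)_x \to (E \otimes S \otimes \Pc)_x.
\end{equation*}
The composition sends $\phi$ to the class of $\phi\omega$, so it is a quasi-isomorphism by \eqref{eqquasi}. The middle complex is quasi-isomorphic to $(E_{\leq N})_x$. Thus $M$ is a direct summand of $(E_{\leq N})_x$ in the derived category of $A$. It follows that $\Tor^A_k(M,\C)$ is a direct summand of $H_k((E_{\leq N})_x \otimes_A \C)$, which is zero for $k > N$. This proves (a).
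\end{proof}

\begin{ex}
If $\J$ is generated by a regular sequence in $\Ok_Z$ and $E$ is its Koszul complex, then $\ann(R^E \wedge \omega) = \J$. This is a duality theorem for complete intersections without any assumption on $Z$. On the other hand, let $\J$ be the maximal ideal of a point $x$. By the Auslander-Buchsbaum-Serre theorem, $\ann(R^E \wedge \omega) = \J$ if and only if $Z$ is a manifold at $x$.
\end{ex}

\section{Currents with prescribed annihilator ideals on arbitrary complex spaces} \label{sectgeneral}

By Theorem~\ref{thmdirect}, a construction which covers all ideals has to modify the complex $E \otimes S$. Let $E$ be any Hermitian resolution of $\Ok_Z/\J$, fix $N > \dim Z$, and put $E' = E_{\leq N}$.

\begin{df}
A \emph{hull} of $E$ is a Hermitian complex $(G,\eta)$, with $G^j = 0$ for $j \ll 0$, together with a holomorphic morphism of complexes $b : E' \otimes S \to G$, such that $H_q(G^\vee) = 0$ for $q<0$, and
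\begin{equation*}
b^\vee : H_q(G^\vee) \to H_q\big((E' \otimes S)^\vee\big)
\end{equation*}
is an isomorphism for $q \geq 0$.
\end{df}

The definition involves only holomorphic matrices on $Z$. If $C = (E' \otimes S)^\vee$, one obtains a hull by letting $G^\vee$ be a locally free resolution of the complex of coherent sheaves
\begin{equation*}
\cdots \to C_2 \to C_1 \to \ker(C_0 \to C_{-1}) \to 0.
\end{equation*}
Such a resolution is found by computing successive syzygies over $\Ok_Z$, as in the proof of Proposition~\ref{propomega}. Thus $E$, $S$ and $G$ all exist on any space as in that proposition. Algebraically, the hull is a version for complexes of the hull of finite injective dimension of Auslander and Buchweitz, \cite{AB}.

We let $a : S \to G$ be the restriction of $b$ to the subcomplex $E_0 \otimes S = S$. We can now state our main theorem.

\begin{thm} \label{thmmain}
Let $Z$ be a complex space with an intrinsic structure form $\omega$, and let $\J \subseteq \Ok_Z$ be a coherent ideal. Let $E$ be a Hermitian resolution of $\Ok_Z/\J$ over $\Ok_Z$, finite or infinite, and let $G$ be a hull of $E$. Then $G$ is admissible, and if $V$ is the operator \eqref{eqV} of $G$, the current
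\begin{equation} \label{eqmain}
R^\J_Z := a\omega - \nabla(Va\omega)
\end{equation}
satisfies
\begin{equation*}
\ann_{\Ok_Z} R^\J_Z = \J.
\end{equation*}
It is the unique coclosed section of $G \otimes \Pc$ which is cohomologous to $a\omega$, and it defines a quasi-isomorphism
\begin{equation} \label{eqRquasi}
R^\J_Z : G^\vee \to \mathcal{H}om(\Ok_Z/\J,\Pc).
\end{equation}
If $E$ is finite, one can take $G = E \otimes S$, and then $R^\J_Z = R^E \wedge \omega$.
\end{thm}

\begin{proof}
Fix $x \in Z$, and let $M = \Ok_{Z,x}/\J_x$. We work with stalks at $x$, and omit $x$ from the notation. The kernel $K$ of the surjection $E' \to M$ is quasi-isomorphic to the module $\ker\varphi_N$, placed in homological degree $N$. Hence $H_q(DK) = H_{q+N}(D\ker\varphi_N)$, which is zero for $q \geq 0$ since $N > \dim Z$. By the exact sequence
\begin{equation*}
0 \to DM \to DE' \to DK \to 0,
\end{equation*}
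the mapping cone of $DM \to DE'$ has no homology in degrees $\geq 0$, and $H_q(DM) \cong H_q(DE')$ for $q \geq 0$.

Consider the composition
\begin{equation} \label{eqbeta}
G^\vee \xrightarrow{b^\vee} (E' \otimes S)^\vee \xrightarrow{\omega} (E')^\vee \otimes \Pc = DE'.
\end{equation}
The second map is a quasi-isomorphism, since $E'$ is bounded. Thus \eqref{eqbeta} is an isomorphism on homology in degrees $\geq 0$. By (D3), it factors up to homotopy through a morphism $\rho : G^\vee \to DM$. Neither $G^\vee$ nor $DM$ has homology in negative degrees, so $\rho$ is a quasi-isomorphism. Since $x$ is arbitrary, $G$ is admissible by \eqref{eqdepth}. Thus $R^\J_Z = \Pi(a\omega)$, and the uniqueness follows from Theorem~\ref{thmhodge}.

We may regard $\rho$ as a $\nabla$-closed germ in $G \otimes \Pc$ with $\J\rho = 0$. If we compose \eqref{eqbeta} with $DE' \to DE_0 = \Pc$, we get $a\omega$. Hence $\rho - a\omega$ is $\nabla$-exact, so $R^\J_Z = \Pi\rho$. By (D2), the map $\phi \mapsto \phi\rho$ is a quasi-isomorphism $M \to G \otimes \Pc$. By Theorem~\ref{thmhodge}, we get for $\phi \in \Ok_{Z,x}$ that
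\begin{equation*}
\phi R^\J_Z = 0 \iff \Pi(\phi\rho) = 0 \iff \phi\rho \text{ is $\nabla$-exact} \iff \phi \in \J_x.
\end{equation*}

Since $V$ is $\Ok_Z$-linear, $\J V\rho = 0$. Therefore $R^\J_Z = \rho - \nabla(V\rho)$ is homotopic to $\rho$ as a morphism into $DM$, which proves that \eqref{eqRquasi} is a quasi-isomorphism.

Finally, if $E$ is finite, choose $N$ so that $E' = E$. Then $(E \otimes S)^\vee$ is quasi-isomorphic to $DM$, so $E \otimes S$, with $b$ the identity, is a hull. By Lemma~\ref{lmacoclosed} and the uniqueness, $R^\J_Z = R^E \wedge \omega$.
\end{proof}

In particular, if $Z$ is smooth and $E$ is finite, we recover the current of Andersson and Wulcan.

\begin{remark}
The argument works equally well for a resolution $E$ of any coherent sheaf, with $E_0$ of arbitrary rank. Then $e \mapsto \Pi(b(e \otimes \omega))$ is a $\Hom(E_0,G)$-valued current whose kernel is $\im\varphi_1$.
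\end{remark}

We now consider two examples.

\begin{ex}
Assume that $\Ok_Z/\J$ is Cohen-Macaulay of pure dimension $e$, while $Z$ is arbitrary. Then $G^\vee$ has homology only in degree $e$, so we can choose $G^j = 0$ for $j < e$. The current $b(R^E \wedge \omega)$ is cohomologous to $a\omega$, and has support on a set of dimension $e$. By (P2), its only component is the one in $G^e \otimes \Pc_e$, so it is coclosed. Hence
\begin{equation*}
R^\J_Z = b(R^E \wedge \omega).
\end{equation*}
In this case it thus suffices to multiply $R^E \wedge \omega$ by a holomorphic matrix, as we did in Section~\ref{ssectlines}.
\end{ex}

\begin{ex}
Let $Z \subseteq \C^2$ be the double line defined by $w^2$, and let $\J = (zw)$, which has an embedded prime at the origin. We take $\omega = \dbar(1/w^2) \wedge dz \wedge dw$, and the infinite resolution with $\varphi_1 = zw$ and $\varphi_k = w$ for $k \geq 2$. Since the zero set of $\J$ is all of $Z$, we have $R^E \wedge \omega = \omega$, whose annihilator is $0$.

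With $N = 2$, the complex $(E' \otimes S)^\vee$ has homology $H_1 = (w)$ and $H_0 = (w)/(zw)$. The relations between $z$ and $w$ in $\Ok_Z$ are generated by $(w,-z)$ and $(0,w)$. It follows that
\begin{equation*}
G^0 = \Ok_Z \xrightarrow{(z,w)^t} \Ok_Z^{\oplus 2} \xrightarrow{(0,w)} \Ok_Z \xrightarrow{w} \Ok_Z \xrightarrow{w} \cdots
\end{equation*}
is a hull, with $b = w$ in degree $0$ and $b = a = (1,0)^t$ in degree $1$. For the trivial metrics, the minimal inverse of the first map is $(\bar z,\bar w)/(|z|^2+|w|^2)$, which acts as $(1/z,0)$ by (P1). Up to signs, the components of \eqref{eqmain} are therefore
\begin{equation*}
\Big(0,\ \frac{1}{z}\dbar\frac{1}{w}\Big)^t \wedge dz \wedge dw
\quad\text{and}\quad
\dbar\frac{1}{z} \wedge \dbar\frac{1}{w^2} \wedge dz \wedge dw.
\end{equation*}
Their annihilators in $\Ok_Z$ are $(w)$ and $(z)$, and $(w) \cap (z) = \J$.
\end{ex}

\section{Comparison with the construction in the ambient space} \label{sectcompare}

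We first show that $R^\J_Z$ determines all other currents of the same kind.

\begin{prop} \label{propuniversal}
Let $G'$ be an admissible Hermitian complex, with operator $V'$. Let $R'$ be a $\nabla$-closed and coclosed section of $G' \otimes \Pc$ of degree $0$ such that $\J R' = 0$. Then for each $x \in Z$ there is a morphism of complexes $c : G_x \to G'_x$ such that
\begin{equation*}
R' = cR^\J_Z - \nabla(V'cR^\J_Z).
\end{equation*}
\end{prop}

\begin{proof}
By (D3), the morphism $R' : (G'_x)^\vee \to D(\Ok_{Z,x}/\J_x)$ factors through the quasi-isomorphism \eqref{eqRquasi} up to homotopy. This gives $c$ such that $R' - cR^\J_Z$ is $\nabla$-exact, and we conclude by Theorem~\ref{thmhodge}.
\end{proof}

This applies when $R'$ is obtained from other choices of $\omega$, $E$ and $G$, or from a larger ideal. It also applies to the current in Corollary~\ref{corambient}, so the current of \cite{L2} can be recovered from $R^\J_Z$.

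Next, we show that in the case of finite projective dimension one may use the usual structure form $\omega_Z$ in place of $\omega$. This settles the first of the two difficulties mentioned in the introduction in the setting of \cite{L2} itself.

\begin{prop} \label{propusual}
Let $Z \subseteq \Omega$ be a closed complex subspace, let $\omega_Z$ be given by \eqref{eqomegaZ}, and let $E$ be a Hermitian resolution of $\Ok_Z/\J$ over $\Ok_Z$. At each point where $\Ok_Z/\J$ has finite projective dimension,
\begin{equation*}
\ann_{\Ok_Z}\big(\omega_Z - \nabla(U^E \wedge \omega_Z)\big) = \J.
\end{equation*}
\end{prop}

\begin{proof}
The statement is local, and as before we may assume that $E$ is finite. By \eqref{eqRquasi}, applied to the ideal $\I$ on $\Omega$, the composition
\begin{equation} \label{eqFquasi}
F^\vee \to F^\vee|_Z \xrightarrow{\omega_Z} \Pc
\end{equation}
is a quasi-isomorphism. By (D3), there is locally a morphism $c : S \to F|_Z$ such that $c\omega - \omega_Z$ is $\nabla$-exact. Let $T$ be the dual of the mapping cone of $c^\vee$. Then
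\begin{equation} \label{eqles}
H^0(E \otimes T \otimes \Pc) \to H^0(E \otimes S \otimes \Pc) \xrightarrow{c} H^0(E \otimes F \otimes \Pc)
\end{equation}
is exact, and the middle term is $\Ok_Z/\J$ by \eqref{eqquasi}.

Let $y$ be a point in the zero set of $\J$, let $t = \depth \Ok_{Z,y}$, and let $p$ be the projective dimension of $\Ok_{Z,y}/\J_y$. By the Auslander-Buchsbaum formula, $t - p = \depth(\Ok_{Z,y}/\J_y)$. At $y$, neither $F^\vee|_Z$ nor $S^\vee$ has homology in degrees $<t$, and $c^\vee$ is surjective on homology by \eqref{eqFquasi}. Hence $F$ is pointwise exact at $y$ in degrees $<t$, and $T$ in degrees $\leq t$. By the K\"unneth formula, $E \otimes F$ is pointwise exact at $y$ in degrees $<t-p$, and $E \otimes T$ in degrees $\leq t-p$. Outside the zero set of $\J$, both are pointwise exact. Thus
\begin{equation*}
Z^j(E \otimes F) \cup Z^{j+1}(E \otimes T) \subseteq \{y \mid \depth(\Ok_{Z,y}/\J_y) \leq j\},
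\end{equation*}
and the set on the right has dimension $\leq j$ by (D1).

It follows that $E \otimes F$ is admissible, and so is $E \otimes T$ after lowering all degrees by one. By Theorem~\ref{thmhodge}, the first term in \eqref{eqles} vanishes. Hence $\phi\omega_Z$ is $\nabla$-exact in $E \otimes F \otimes \Pc$ if and only if $\phi \in \J$. By Lemma~\ref{lmacoclosed} and Theorem~\ref{thmhodge}, $R^E \wedge \omega_Z = \Pi\omega_Z$, and the proposition follows.
\end{proof}

We finish by showing that on a reduced space, \eqref{eqmain} is a current on $Z$ in the usual sense, and is built from currents of the same type as \eqref{eqlarkang}. The argument follows \cite[Proposition~3.3]{AS} and \cite[Section~5]{L2}.

\begin{prop}
If $Z$ is reduced, then $\omega$ and $Va\omega$ are locally almost semi-meromorphic currents on $Z$.
\end{prop}

\begin{proof}
Let $W^j$ be the union of the irreducible components of $Z$ of dimension $j$, and let $Z^j = Z^j(S)$. We prove by descending induction that the component $\omega^j \in S^j \otimes \Pc_j$ is a sum of almost semi-meromorphic currents on the $W^i$ with $i \geq j$.

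Outside $Z^j$ we have $\sigma\omega^j = 0$ and $\sigma\omega^{j+1} = 0$, since $\omega$ is coclosed. There, $\omega^j = \sigma\psi\omega^j = \sigma\dbar\omega^{j+1} = (\dbar\sigma)\omega^{j+1}$. Hence
\begin{equation*}
\omega^j = \alpha + (\dbar\sigma)\omega^{j+1}, \qquad \alpha = \one_{Z^j}\omega^j.
\end{equation*}
If $i > j$, then $Z^j$ contains no component of $W^i$, and the proof of Lemma~\ref{lmasigma} shows that $\dbar\sigma$ is almost semi-meromorphic on $W^i$. So the second term has the required form.

By (D1), $Z^j$ is the union of $W^j$ and a set of dimension $<j$. By (P2), $\alpha = \one_{W^j}\omega^j$ and $\one_{Z_{\rm sing}}\alpha = 0$. Thus $\alpha$ is annihilated by all smooth forms whose pullback to $W^j \setminus Z_{\rm sing}$ vanishes, and is a $(j,0)$-current on $W^j$.

Let $g$ be a holomorphic matrix whose rows generate the cycles in $(S^j)^\vee$. Since $g\psi = 0$ and $\nabla\omega = 0$, the current $g\omega^j$ is $\dbar$-closed. Hence $g\alpha$ restricts to a tuple $\vartheta$ of holomorphic $j$-forms on $W^j \setminus Z_{\rm sing}$. As $\vartheta$ extends to $W^j$ as a current, it is meromorphic, see \cite{HP} and \cite[Example~2.8]{AS}. On $W^j \setminus Z_{\rm sing}$, the only homology of $S^\vee$ is a line bundle. So $S$ is locally split there, $g$ has constant rank, and $\ker g = \im\psi$ pointwise. Since $\psi^*\alpha = 0$, we get $\alpha = \sigma_g\vartheta$ on this set, where $\sigma_g$ is the minimal inverse of $g$. The right-hand side has an almost semi-meromorphic extension to $W^j$. Both this extension and $\alpha$ are annihilated by $\one_{Z_{\rm sing}}$, so they are equal. This completes the induction.

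Finally, the factors of $V$ which act on $a\omega^j$ are smooth outside $Z^{j-1}(G)$, which has dimension $<j$. They are therefore almost semi-meromorphic on $W^i$ for $i \geq j$, and the statement for $Va\omega$ follows.
\end{proof}

\end{document}
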